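\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\uin}{\mathbb{I}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\sel}{\mathcal{S}e\ell}
\DeclareMathOperator{\graph}{Graph}

\begin{document}

\title{Dense families of selections and neighbourhood extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Gutev and Valov showed that, in the setting of Michael's
  finite-dimensional selection theorem, a generic selection avoids a
  given mapping whose graph is $F_\sigma$ and whose values are
  $\sigma Z_n$-sets. We give a short proof of their theorem. Closeness
  to a given selection is turned into continuity on a larger domain,
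  and is then supplied by Michael's classical theorem on extending
  selections to a neighbourhood.

  \medskip\noindent\textbf{Mathematics Subject Classification:}
  54C60, 54C65, 55M10.

  \medskip\noindent\textbf{Key words:} Continuous selection, covering
  dimension, fine topology, $Z_n$-set.
\end{abstract}

\section{Introduction}

A bound on the covering dimension of a space allows one to extend maps
defined on its closed subsets, and also to push maps off thin subsets
of the range. For set-valued mappings, the first of these principles is
the following theorem of Michael. Throughout, $n\ge 0$ is an integer,
and paracompact spaces are Hausdorff.

\begin{theorem}[{\cite[Theorem 1.2]{michael56}}]\label{th:michael}
  Suppose that $A$ is a closed subset of a paracompact space $X$, and
  that $\dim(C)\le n$ for each closed $C\subset X$ disjoint from $A$.
  Let $Y$ be completely metrizable, and let
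  $\varphi:X\to\mathcal{F}(Y)$ be an l.s.c.\ mapping whose values form
  an equi-$LC^{n-1}$ family in $Y$. Then each continuous selection for
  $\varphi|A$ extends to a continuous selection for $\varphi|N$, for
  some open $N\supset A$. If the values of $\varphi$ are also
  $C^{n-1}$, one can take $N=X$.
\end{theorem}

We write $\mathcal{P}(Y)$ for the family of all subsets of $Y$, and
$\mathcal{F}(Y)$ for the non-empty closed ones. A mapping $\varphi$ is
\emph{l.s.c.} if $\{x:\varphi(x)\cap U\ne\emptyset\}$ is open whenever
$U$ is, and a \emph{selection} for $\varphi$ is a map $f$ with
$f(x)\in\varphi(x)$ for all $x$. A family $\mathcal{S}$ is
\emph{equi-$LC^{n-1}$ in $Y$} if each neighbourhood $U$ of a point
$y\in Y$ contains a neighbourhood $U'$ of $y$ such that, for all
$S\in\mathcal{S}$ and $0\le k<n$, each continuous map of the sphere
$\sphere^k$ into $U'\cap S$ extends to a continuous map of the ball
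$\ball^{k+1}$ into $U\cap S$. A space $S$ is $LC^{n-1}$ if $\{S\}$ is
equi-$LC^{n-1}$ in $S$. It is $C^{n-1}$ if all continuous maps
$\sphere^k\to S$, $0\le k<n$, are null-homotopic.\medskip

The thin sets in the second principle are defined as follows. Let
$C(X,Y)$ be the set of continuous maps $X\to Y$. A closed subset $F$ of
a metrizable space $S$ is a \emph{$Z_n$-set} if $C(\ball^n,S\setminus
F)$ is uniformly dense in $C(\ball^n,S)$, and a \emph{$\sigma Z_n$-set}
is a union of countably many $Z_n$-sets. Following \cite{gutev-valov},
we let $\sel(\varphi)$ be the set of continuous selections for
$\varphi$, and for $\psi:X\to\mathcal{P}(Y)$ we put
\begin{align*}
  \graph(\psi)&=\{(x,y)\in X\times Y:y\in\psi(x)\},\\
  \mathcal{M}(\psi)&=\{f\in C(X,Y):f(x)\notin\psi(x)\text{ for all }x\in X\}.
\end{align*}
For a metric $d$ on $Y$, the basic neighbourhoods of $f\in C(X,Y)$ in
the \emph{fine topology} are
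\[
  V(f,\alpha)=\{g\in C(X,Y):d(g(x),f(x))<\alpha(x)\text{ for all }x\in X\},
\]
where $\alpha$ is positive and continuous. When $X$ is paracompact, all
compatible metrics give the same fine topology \cite{krikorian}.\medskip

Our purpose is to give a simpler proof of the main result of Gutev and
Valov \cite{gutev-valov}.

\begin{theorem}[{\cite[Theorem 1.2]{gutev-valov}}]\label{th:main}
  Suppose that $X$ is paracompact, $\dim(X)\le n$, and $Y$ is completely
  metrizable. Let $\varphi:X\to\mathcal{F}(Y)$ be an l.s.c.\ mapping
  whose values are $C^{n-1}$ and form an equi-$LC^{n-1}$ family in $Y$.
  Let $\psi:X\to\mathcal{P}(Y)$ be such that $\graph(\psi)$ is
  $F_\sigma$ in $X\times Y$ and each $\psi(x)\cap\varphi(x)$ is a
  $\sigma Z_n$-set in $\varphi(x)$. Then, in the fine topology,
  $\mathcal{M}(\psi)\cap\sel(\varphi)$ is a dense $G_\delta$-subset of
  $\sel(\varphi)$.
\end{theorem}

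The difficulty is that the new selection must be close to a given one,
while it has to take its values in sets which are not complete in the
metric measuring this closeness. In \cite[Section 2]{gutev-valov} this
is overcome by reopening the proof of Theorem \ref{th:michael}. Two of
Michael's lemmas, one of them on nerves of covers, are reworked for a
pair of metrics. They are combined with an embedding in a Banach space,
Michael's remetrization result and his controlled selection theorem,
and a gluing argument then passes from constant to variable error
bounds. Other approaches to controlled finite-dimensional selections go
through finite sequences of mappings
\cite{shchepin-brodsky,gutev05,gutev18}; they rest on selection
theorems which need proofs of their own.

None of this is needed here. We attach to $X$ disjoint copies of itself
in such a way that every neighbourhood of $X$ contains a whole copy.
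Theorem \ref{th:michael} extends the given selection to a
neighbourhood, and the restriction to a suitable copy is the required
approximation. The same extension theorem handles the $Z_n$-sets, and
it is the only selection theorem we use. Since it is purely
topological, the uniform equi-$LC^{n-1}$ condition of
\cite{gutev-valov} is not needed either.\medskip

The approximation argument, which is the new part of the paper, is in
Section \ref{sec:approx}. Section \ref{sec:closed} contains a
construction of Michael \cite{michael89} which was also used in
\cite{gutev-valov}; we prove all that we need about it. Theorem
\ref{th:main} is deduced in Section \ref{sec:proof} by the same Baire
category reduction as in \cite{gutev-valov}.

\section{Selections approximating a given map}\label{sec:approx}

Let $X$ be a paracompact space, $\uin=[0,1]$ and $D=C(X,(0,1])$. With
$0$ denoting the zero function, consider the set
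$\hX=X\times(D\cup\{0\})$, its \emph{sheets} $X_\alpha=X\times\{\alpha\}$,
and the maps $r:\hX\to X$ and $h:\hX\to\uin$ given by
\[
  r(x,\alpha)=x,\qquad h(x,\alpha)=\alpha(x).
\]
Give $\hX$ the weakest topology in which $r$ and $h$ are continuous and
the sheets $X_\alpha$, $\alpha\in D$, are open. One may picture the
sheets as the graphs of the functions $\alpha$ in $X\times\uin$, pulled
apart where they meet. Pulling them apart avoids the extra dimension of
$X\times\uin$.

Since $h=\alpha\circ r$ on $X_\alpha$, the map $r$ sends each sheet
homeomorphically onto $X$. Thus $X_0=h^{-1}(0)$ is closed, and
$\hX\setminus X_0$ is a topological sum of copies of $X$. A local base
at $(x,0)$ is formed by the sets
\[
  [O,\varepsilon]=\{z\in\hX:r(z)\in O,\ h(z)<\varepsilon\},\qquad
  O\ni x\text{ open},\quad 0<\varepsilon\le 1.
\]
Two distinct points at which both $r$ and $h$ agree lie in different
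open sheets, so $\hX$ is Hausdorff.

\begin{lemma}\label{lm:sheets}
  The space $\hX$ is paracompact, and every neighbourhood of $X_0$
  contains a sheet $X_\beta$ with $\beta\in D$.
\end{lemma}

\begin{proof}
  Let $\mathcal{W}$ be a family of open subsets of $\hX$ covering $X_0$.
  Since $X$ is paracompact, there are a locally finite open cover
  $\{O_i\}$ of $X$ and numbers $\varepsilon_i\in(0,1]$ such that each
  $[O_i,\varepsilon_i]$ lies in a member of $\mathcal{W}$. Take a
  partition of unity $\{\xi_i\}$ with $\xi_i=0$ outside $O_i$, and put
  $\beta=\frac12\sum_i\varepsilon_i\xi_i\in D$. Each $x\in X$ belongs to
  some $O_i$ with $\beta(x)<\varepsilon_i$. Hence
  \[
    X_\beta\subset K:=\{z\in\hX:h(z)\le\beta(r(z))\}
    \subset\bigcup\nolimits_i[O_i,\varepsilon_i]\subset\bigcup\mathcal{W},
  \]
  which proves the second assertion.

  If $\mathcal{W}$ covers all of $\hX$, take a locally finite open cover
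  $\mathcal{U}$ of the paracompact space $\hX\setminus X_0$ which
  refines $\mathcal{W}$. Since $K$ is a closed neighbourhood of $X_0$,
  the sets $U\setminus K$, $U\in\mathcal{U}$, form a locally finite open
  family in $\hX$. Together with the sets $[O_i,\varepsilon_i]$, they
  give a locally finite open cover of $\hX$ refining $\mathcal{W}$.
\end{proof}

The next theorem takes the place of \cite[Section 2]{gutev-valov}. Note
that the values of $\Phi$ need not be closed in $M$.

\begin{theorem}\label{th:approx}
  Suppose that $X$ is paracompact, $\dim(X)\le n$, and $G$ is a
  $G_\delta$-subset of a complete metric space $(M,d)$. Let
  $\Phi:X\to\mathcal{F}(G)$ be an l.s.c.\ mapping whose values form an
  equi-$LC^{n-1}$ family in $M$, and let $\ell\in C(X,M)$ satisfy
  $\ell(x)\in\overline{\Phi(x)}$ for all $x\in X$. Then, for each
  positive continuous function $\mu$ on $X$, there is
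  $g\in\sel(\Phi)$ with $d(g(x),\ell(x))<\mu(x)$ for all $x\in X$.
\end{theorem}

\begin{proof}
  The set $T=(M\times\{0\})\cup(G\times(0,1])$ is $G_\delta$ in
  $M\times\uin$, so it is completely metrizable. Define a mapping
  $\Theta$ on $\hX$ by
  \[
    \Theta(z)=\begin{cases}
      \{(\ell(r(z)),0)\}, & z\in X_0,\\
      \Phi(r(z))\times\{h(z)\}, & z\notin X_0.
    \end{cases}
  \]
  Each value is a point or a closed subset of a slice $G\times\{s\}$,
  $s>0$, and these slices are closed in $T$. So
  $\Theta:\hX\to\mathcal{F}(T)$. The values form an equi-$LC^{n-1}$
  family in $T$: if a pair of neighbourhoods $U'\subset U$ works for the
  values of $\Phi$, then $U'\times J\subset U\times J$ works for those
  of $\Theta$, for any open $J\subset\uin$.

  To see that $\Theta$ is l.s.c., let $\Theta(z)$ meet an open box
  $U\times J\subset M\times\uin$. Then $h(z)\in J$ and $\Phi(r(z))\cap
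  U\ne\emptyset$; for $z\in X_0$ this uses
  $\ell(r(z))\in\overline{\Phi(r(z))}$. Both conditions persist on a
  neighbourhood of $z$. Shrink this neighbourhood so that it misses
  $X_0$ if $z\notin X_0$, and so that $\ell\circ r$ maps it into $U$ if
  $z\in X_0$. Then $\Theta(z')$ meets $U\times J$ for each of its
  points $z'$.

  A closed subset of $\hX$ disjoint from $X_0$ is a topological sum of
  copies of closed subsets of $X$, so it has dimension at most $n$. By
  Lemma \ref{lm:sheets} and Theorem \ref{th:michael}, the selection
  $(\ell\circ r,0)$ for $\Theta|X_0$ extends to a continuous selection
  $(L,h)$ for $\Theta$ on an open set $N\supset X_0$. The open set
  \[
    \{z\in N:d(L(z),\ell(r(z)))<\mu(r(z))\}
  \]
  contains $X_0$, and therefore contains a sheet $X_\beta$ with
  $\beta\in D$. Take $g(x)=L(x,\beta)$.
\end{proof}

\section{A mapping with closed values}\label{sec:closed}

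In this section, $X$ is a space, $(Y,d)$ is a complete metric space,
and $\psi:X\to\mathcal{P}(Y)$ has a closed graph. Let $B_\delta(y)$ be
the open $\delta$-ball about $y$, with $B_0(y)=\emptyset$. Following
Michael \cite[Section 3]{michael89}, let $u(x,y)$ be the supremum of all
$\delta\in\uin$ for which
\[
  (O\times B_\delta(y))\cap\graph(\psi)=\emptyset\quad
  \text{for some open }O\ni x.
\]
Since the graph is closed, $u(x,y)>0$ precisely when $y\notin\psi(x)$.
If $\delta$ and $O$ are as above, then $u(x',y')\ge\delta-d(y,y')$ for
all $x'\in O$ and $y'\in Y$. Consequently, $u:X\times Y\to\uin$ is
lower semi-continuous, and
\begin{equation}\label{eq:lip}
  |u(x,y)-u(x,y')|\le d(y,y'),\qquad x\in X,\ y,y'\in Y.
\end{equation}

We equip $Y\times\uin$ with the maximum metric. The following is a
non-uniform counterpart of \cite[Theorem 3.2]{gutev-valov}; see also
\cite[Lemma 3.3]{michael89}.

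\begin{theorem}\label{th:closed}
  Let $\varphi:X\to\mathcal{F}(Y)$ be an l.s.c.\ mapping whose values
  form an equi-$LC^{n-1}$ family in $Y$, and suppose that each
  $\psi(x)\cap\varphi(x)$ lies in a $\sigma Z_n$-set of $\varphi(x)$.
  Put
  \[
    \Phi(x)=\{(y,t):y\in\varphi(x),\ 0<t\le u(x,y)\},\qquad x\in X.
  \]
  Then:
  \begin{enumerate}
  \item[\emph{(a)}] $\Phi(x)$ is closed in $Y\times(0,1]$, and its
    closure in $Y\times\uin$ contains $\varphi(x)\times\{0\}$. In
    particular, $\Phi(x)\ne\emptyset$.
  \item[\emph{(b)}] $\Phi$ is l.s.c.
  \item[\emph{(c)}] The values of $\Phi$ form an equi-$LC^{n-1}$ family
    in $Y\times\uin$.
  \end{enumerate}
\end{theorem}

The hypothesis on $Z_n$-sets enters only through the next lemma. It is
of a well-known type (compare \cite{torunczyk} and \cite[Proposition
3.4]{gutev-valov}), and we derive it from Theorem \ref{th:michael}.

\begin{lemma}\label{lm:fill}
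  Let $S$ be a completely metrizable $LC^{n-1}$ space, and let $F$ be a
  closed subset of $S$ contained in a $\sigma Z_n$-set. Then
  $S\setminus F$ is dense in $S$. Moreover, if $W\subset S$ is open and
  $0\le k<n$, then each continuous $p:\sphere^k\to W\setminus F$ which
  is null-homotopic in $W$ is null-homotopic in $W\setminus F$.
\end{lemma}

\begin{proof}
  The maps missing a given $Z_n$-set form an open dense subset of the
  completely metrizable space $C(\ball^n,S)$. By Baire's theorem, the
  maps missing $F$ are dense. The same holds in $C(\ball^m,S)$ for
  $m\le n$, because $\ball^m$ is a retract of $\ball^n$. The case $m=0$
  is the first assertion.

  Now extend $p$ to a continuous $q:\ball^{k+1}\to W$, and take
  continuous maps $q_j:\ball^{k+1}\to W\setminus F$, $j\ge1$, converging
  uniformly to $q$. The formulas $H(s,0)=p(s)$ and $H(s,1/j)=q_j(s)$
  define a continuous map from a closed subset of $\sphere^k\times\uin$
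  to $W\setminus F$. Since $\dim(\sphere^k\times\uin)\le n$, Theorem
  \ref{th:michael}, applied to the constant mapping with value $S$,
  extends $H$ to a continuous map of an open set into $S$. The open set
  $H^{-1}(W\setminus F)$ contains $\sphere^k\times\{0\}$, hence
  $\sphere^k\times[0,1/j]$ for some $j$. So $p$ is homotopic in
  $W\setminus F$ to $q_j|\sphere^k$, which is null-homotopic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed}]
  Lemma \ref{lm:fill} applies to $S=\varphi(x)$ and
  $F=\psi(x)\cap\varphi(x)$, for each $x\in X$.\smallskip

  (a) The set $\Phi(x)$ is closed in $Y\times(0,1]$ by \eqref{eq:lip}.
  Its closure in $Y\times\uin$ contains $(y,0)$ whenever
  $y\in\varphi(x)\setminus\psi(x)$, and these points $y$ are dense in
  $\varphi(x)$.\smallskip

  (b) Let $(y,t)\in\Phi(x)$ lie in an open box $U\times J$. Decreasing
  $t$ slightly, we may assume that $t<u(x,y)$. Then $u>t$ on an open
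  neighbourhood $O\times U'$ of $(x,y)$ with $U'\subset U$. The set
  $\{x'\in O:\varphi(x')\cap U'\ne\emptyset\}$ is a neighbourhood of
  $x$, and for each $x'$ in it, $\Phi(x')$ meets
  $U'\times\{t\}$.\smallskip

  (c) Fix $(y_0,t_0)\in Y\times\uin$ and $\varepsilon>0$. Choose
  $\delta\in(0,\varepsilon]$ such that, for all $x\in X$ and $0\le k<n$,
  each continuous map $\sphere^k\to\varphi(x)\cap B_\delta(y_0)$ is
  null-homotopic in $\varphi(x)\cap B_\varepsilon(y_0)$. Let
  $(p,\tau):\sphere^k\to\Phi(x)$ be a continuous map into the
  $\delta$-ball about $(y_0,t_0)$. As $p$ misses $\psi(x)$, Lemma
  \ref{lm:fill} and Tietze's theorem give continuous extensions
  \[
    q:\ball^{k+1}\to(\varphi(x)\cap B_\varepsilon(y_0))\setminus\psi(x),
    \qquad \tilde\tau:\ball^{k+1}\to[\min\tau,\max\tau]
  \]
  of $p$ and $\tau$. Put $\theta(b)=\min\{\tilde\tau(b),u(x,q(b))\}$.
  Then $(q,\theta)$ is a continuous extension of $(p,\tau)$ with values
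  in $\Phi(x)$. For $b\in\ball^{k+1}$ and any $s\in\sphere^k$,
  \eqref{eq:lip} gives
  \[
    u(x,q(b))\ge u(x,p(s))-2\varepsilon\ge\tau(s)-2\varepsilon
    >t_0-3\varepsilon.
  \]
  Since also $|\tilde\tau(b)-t_0|<\varepsilon$, the image of
  $(q,\theta)$ lies in the $3\varepsilon$-ball about $(y_0,t_0)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $X$, $Y$, $\varphi$ and $\psi$ be as in Theorem \ref{th:main}, and
fix a complete compatible metric $d$ on $Y$. Write
$\graph(\psi)=\bigcup_{i\ge1}\graph(\psi_i)$, where each $\psi_i$ has a
closed graph. Then
$\mathcal{M}(\psi)=\bigcap_{i\ge1}\mathcal{M}(\psi_i)$.

\begin{lemma}\label{lm:open-dense}
  In the fine topology, each $\mathcal{M}(\psi_i)$ is open in $C(X,Y)$,
  and $\mathcal{M}(\psi_i)\cap\sel(\varphi)$ is dense in
  $\sel(\varphi)$.
\end{lemma}

\begin{proof}
  Let $u$ and $\Phi$ be constructed from $\psi_i$ as in Section
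  \ref{sec:closed}. If $f\in\mathcal{M}(\psi_i)$, then $x\mapsto
  u(x,f(x))$ is positive and lower semi-continuous. Gluing constant
  local lower bounds by a partition of unity, we get a positive
  continuous $\alpha$ with $\alpha(x)\le u(x,f(x))$ for all $x$. By
  \eqref{eq:lip}, $V(f,\alpha)\subset\mathcal{M}(\psi_i)$.

  Next, let $f\in\sel(\varphi)$, and let $\mu$ be positive and
  continuous. By Theorem \ref{th:closed}, we may apply Theorem
  \ref{th:approx} to $\Phi$ with $M=Y\times\uin$, $G=Y\times(0,1]$ and
  $\ell=(f,0)$. The first coordinate of the resulting selection belongs
  to $V(f,\mu)\cap\mathcal{M}(\psi_i)\cap\sel(\varphi)$.
\end{proof}

Thus $\mathcal{M}(\psi)\cap\sel(\varphi)$ is $G_\delta$ in
$\sel(\varphi)$. Its density follows by the usual argument for the
Baire property of the fine topology (see \cite[Lemma 3.2]{michael88}),
which we include. Given $f_0\in\sel(\varphi)$ and $\alpha_0\in
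C(X,(0,1])$, use Lemma \ref{lm:open-dense} to choose, for
$i=1,2,\dots$, a selection $f_i\in\sel(\varphi)$ and a positive
continuous $\alpha_i\le\alpha_{i-1}/2$ such that
\[
  f_i\in V(f_{i-1},\alpha_{i-1})\qquad\text{and}\qquad
  V(f_i,3\alpha_i)\subset\mathcal{M}(\psi_i).
\]
The maps $f_i$ converge uniformly to some $g\in\sel(\varphi)$, and
\[
  d(g(x),f_i(x))\le\sum\nolimits_{j\ge i}\alpha_j(x)\le2\alpha_i(x),
  \qquad x\in X,\ i\ge0.
\]
Hence $g\in V(f_0,3\alpha_0)\cap\mathcal{M}(\psi)$, and Theorem
\ref{th:main} is proved.\qed\bigskip

\noindent\textbf{Remark.} As in \cite[Theorem 4.1]{gutev-valov}, the
$C^{n-1}$ hypothesis plays no part in the approximation. It serves only
to ensure, by Theorem \ref{th:michael} with $A=\emptyset$, that
$\sel(\varphi)$ is not empty.\medskip

\noindent\textbf{Remark.} Extending a map over a space in which copies
of the domain accumulate is a familiar device in the theory of
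retracts. The proof of Lemma \ref{lm:fill} is an instance, where a
sequence of copies is enough because the domain is compact. Section
\ref{sec:approx} adapts this device to paracompact domains and to
values which are not closed. We have not found that adaptation in the
literature.

\end{document}
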